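\documentclass[a4paper,twoside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\A{\mathbb{A}}
\newcommand\Ga{\mathbb{G}_a}
\newcommand\sA{\mathcal{A}}
\newcommand\sF{\mathcal{F}}
\newcommand\sG{\mathcal{G}}
\newcommand\sH{\mathcal{H}}
\newcommand\sI{\mathcal{I}}
\newcommand\sK{\mathcal{K}}
\newcommand\sO{\mathcal{O}}
\newcommand\sP{\mathcal{P}}
\newcommand\sQ{\mathcal{Q}}
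\newcommand\red{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\spref}[1]{\href{https://stacks.math.columbia.edu/tag/#1}{#1}}

\begin{document}

\title[Approximation of sheaves and the diagonal]{Approximation of sheaves and quasi-compactness of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydh proved that quasi-coherent sheaves on a quasi-compact and quasi-separated
algebraic stack are unions of subsheaves of finite type. We show that a
quasi-compact algebraic stack has this property if and only if its diagonal is
quasi-compact. The same criterion holds for countable unions of quasi-compact
stacks and for locally noetherian stacks, but not for schemes covered by
$\aleph_1$ affine open subsets. Among these stacks, one with affine stabilizers
is quasi-separated exactly when all its quasi-coherent sheaves are directed
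colimits of finitely presented sheaves.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic stack $X$ is said to have the \emph{partial completeness property}
if each quasi-coherent $\sO_X$-module is the union of its quasi-coherent
submodules of finite type. It has the stronger \emph{completeness property} if
each quasi-coherent $\sO_X$-module is a directed colimit of modules of finite
presentation.

Both properties are classical for quasi-compact and quasi-separated
schemes \cite[\S6.9]{egaI_NE} and for noetherian stacks
\cite[Prop.~15.4]{laumon}. After treating algebraic spaces and Deligne--Mumford
stacks in \cite{rydh15}, Rydh established partial completeness for all
quasi-compact and quasi-separated stacks \cite{rydh16}. He later obtained
completeness for the same class, by showing that these are precisely the stacks
that are affine over a stack of finite presentation over $\Z$
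\cite[Thm.~A, Cor.~B]{rydh23}.

The hypothesis in Rydh's theorems consists of three conditions: the
quasi-compactness of $X$, of the diagonal, and of the double diagonal. In this
paper we determine the role of each of them. For partial completeness, the third
is superfluous, the second is necessary, and the first can be weakened to a
countability condition but cannot be dropped.

Call $X$ \emph{moderate} if it is a countable union of quasi-compact open
substacks or if the topological space $|X|$ is locally noetherian. Our main
result is the following.

\begin{theoremalpha}\label{T:A}
Let $X$ be an algebraic stack.
\begin{enumerate}
\item If $X$ has the partial completeness property, then the diagonal of $X$ is
quasi-compact.
\item If $X$ is moderate (e.g., quasi-compact) and its diagonal is
quasi-compact, then $X$ has the partial completeness property.
\end{enumerate}
\end{theoremalpha}

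The double diagonal is what separates the two properties.

\begin{theoremalpha}\label{T:B}
Let $X$ be an algebraic stack.
\begin{enumerate}
\item If $X$ has affine stabilizers and the completeness property, then $X$ is
quasi-separated.
\item If $X$ is moderate and quasi-separated, then $X$ has the completeness
property.
\end{enumerate}
\end{theoremalpha}

In particular, Theorem~\ref{T:A}~(ii) applies to quasi-compact stacks that have
neither a noetherian approximation nor the completeness property
(Example~\ref{E:partial-not-complete}). The assumption on stabilizers in
Theorem~\ref{T:B}~(i) cannot be omitted (Example~\ref{E:non-affine}).
Theorem~\ref{T:B}~(ii) is a formal consequence of \cite{rydh23} and is included
to complete the picture.

It is natural to ask whether partial completeness is equivalent to
quasi-compactness of the diagonal for \emph{all} algebraic stacks. This fails at
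the first uncountable cardinal, and no condition on the space $|X|$ restores
the equivalence.

\begin{theoremalpha}\label{T:C}
Let $k$ be a field.
\begin{enumerate}
\item If $I$ is an uncountable set, then the separated scheme
$\A^I_k\smallsetminus\{0\}$ has a non-zero quasi-coherent ideal that contains no
non-zero quasi-coherent ideal of finite type.
\item There is a quasi-separated $k$-scheme $X$ such that $X_\red$ has the
partial completeness property and $X$ does not.
\end{enumerate}
\end{theoremalpha}

For Theorem~\ref{T:A}~(ii) we follow \cite{rydh16} in combining Serre's lemma on
minimal submodules with the projectivity theorem of Raynaud--Gruson. The other
half of Rydh's proof, \'etale d\'evissage, requires \'etale morphisms of finite
presentation, which we do not have. We use instead that a quasi-compact
presentation is pure over the strata of a finite filtration, and that this is
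enough to extend a subsheaf across one stratum at a time. In the quasi-separated
case this gives a proof of Rydh's theorem without \'etale d\'evissage.

For Theorem~\ref{T:A}~(i) the difficulty is to produce any useful quasi-coherent
sheaves, since push-forward along a morphism that is not quasi-compact is badly
behaved. To a smooth morphism $U\to X$ we attach a quasi-coherent sheaf $\sQ_U$
of \emph{weighted multisections} (Theorem~\ref{T:Q}). It serves as a direct
image with compact support of the locally constant functions on the fibers. The
construction was suggested by an analogy with the Riemann--Hilbert functor of
Bhatt--Lurie \cite{bhatt-lurie}, which in positive characteristic turns
extensions by zero into radical ideals. We do not use their results.

Section~\ref{S:smooth} collects what we need about smooth morphisms. In
Section~\ref{S:minimal}, we treat quasi-compact stacks with quasi-compact
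diagonal. In Section~\ref{S:multi}, we construct $\sQ_U$. Theorems~\ref{T:A},
\ref{T:B} and~\ref{T:C} are proved in Sections~\ref{S:approx},
\ref{S:complete} and~\ref{S:uncountable} respectively, and
Section~\ref{S:applications} contains applications.

Algebraic spaces and stacks are as in \cite{stacks-project}, with no separation
axioms. Submodules of quasi-coherent sheaves are always quasi-coherent. Geometric
points have values in algebraically closed fields. A \emph{chart} of $X$ is a
smooth morphism $T\to X$ from an affine scheme. By smooth descent, a
quasi-coherent sheaf $\sF$ amounts to an $\sO(T)$-module $\sF(T)$ for every
chart, with transitive isomorphisms
$\sF(T)\otimes_{\sO(T)}\sO(T')\to\sF(T')$ for smooth $X$-morphisms $T'\to T$. The
diagonal of $X$ is quasi-compact if and only if $U\times_X T$ is quasi-compact
for all charts $U$ and $T$. In that case every morphism from a quasi-compact
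stack to $X$ is quasi-compact.

\section{Smooth morphisms and projective modules}\label{S:smooth}

In this section, we recall two lemmas from \cite{rydh16} and put the
Raynaud--Gruson theorem in a stratified form.

\begin{remark}\label{R:components}
Let $Y$ be an algebraic space, smooth over an algebraically closed field and not
necessarily quasi-separated. The images of connected schemes \'etale over $Y$ are
irreducible open subsets that cover $|Y|$. Two such subsets that meet a third
one meet each other. Hence the connected components of $|Y|$ are open and
irreducible. We denote the set of these components by $\pi_0(Y)$.
\end{remark}

Let $Y\to T$ be a smooth morphism from an algebraic space to a scheme, and let
$t$ be a geometric point of $T$. An \'etale morphism $V\to Y$ is \emph{dense over
$t$} if $V_t\to Y_t$ has dense image, that is, if its image meets every connected
component of $Y_t$.

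\begin{lemma}\label{L:dense}
Let $\pi\colon Y\to T$ be as above and let $f\colon V\to Y$ be \'etale and dense
over every geometric point of $T$. Let $\sF_0\subseteq\sF$ be quasi-coherent
$\sO_T$-modules and let $\sG\subseteq\pi^*\sF$ be a submodule. If
$f^*\sG\subseteq f^*\pi^*\sF_0$, then $\sG\subseteq\pi^*\sF_0$.
\end{lemma}
\begin{proof}
The question is \'etale-local on $Y$, so we may assume that $Y$ is a scheme. The
fibers of $\pi$ are reduced, so the image of $f$ contains their associated
points. The lemma is then \cite[Prop.~3.5 and Lem.~3.8]{rydh16}.
\end{proof}

\begin{lemma}[{Serre, see \cite[Lem.~6.2]{rydh16}}]\label{L:serre}
Let $A\to B$ be a ring homomorphism such that $B$ is a projective $A$-module, let
$M$ be an $A$-module and let $N\subseteq M\otimes_A B$ be a finitely generated
$B$-submodule. Among the submodules $M_0\subseteq M$ with
$N\subseteq M_0\otimes_A B$ there is a smallest one. It is finitely generated and
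its formation commutes with flat base change on $A$.
\end{lemma}

\begin{lemma}\label{L:strat}
Let $V\to T$ be a smooth surjective morphism of affine schemes. There are jointly
surjective \'etale morphisms $T_1,\dots,T_n\to T$ and \'etale morphisms
$V_i\to V\times_T T_i$, with $T_i$ and $V_i$ affine, such that for every $i$
\begin{enumerate}
\item $V_i\to T_i$ is surjective and $\sO(V_i)$ is a projective
$\sO(T_i)$-module; and
\item $V_i\to V\times_T T_i$ is dense over every geometric point of $T_i$ whose
image in $T$ is outside the image of $T_1\amalg\dots\amalg T_{i-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conclusion is stable under affine base change, so by standard limit
arguments we may assume that $T$ is noetherian. Suppose that $T_j$ and $V_j$ have
been constructed for $j<i$, and that the complement $Z\subseteq T$ of the images
of these $T_j$ is non-empty. Let $\bar z$ be a geometric point over a generic
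point of $Z$.

Since $V\to T$ is smooth, there are an affine \'etale neighborhood $T_i$ of
$\bar z$ and sections $\sigma_1,\dots,\sigma_r$ of $V\times_T T_i\to T_i$ that
together meet all connected components of $V_{\bar z}$. Here $r\geq 1$. Let
$z_i\in T_i$ be the image of $\bar z$. The union of the connected components of
the fibers that meet $\sigma_l$ is an open subscheme of $V\times_T T_i$
\cite[15.6.5]{egaIV}, whose fibers over $T_i$ are geometrically integral. Choose
an affine open neighborhood $W_l$ of $\sigma_l(z_i)$ in this subscheme. After
replacing $T_i$ with an affine neighborhood of $z_i$, all the $W_l\to T_i$ are
surjective. A smooth algebra with geometrically integral fibers is a projective
module \cite[Prop.~I.3.3.1]{raynaud-gruson}, so $V_i=\coprod_l W_l$ satisfies
(i).

The set of points of $T_i$ over which the image of $V_i$ is dense in the fiber is
constructible \cite[9.5.3]{egaIV}. It contains $z_i$, which is a generic point of
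$Z\times_T T_i$. After shrinking $T_i$ around $z_i$ once more, it contains
$Z\times_T T_i$. This is (ii). The process stops because $T$ is noetherian.
\end{proof}

\section{Extension of subsheaves}\label{S:minimal}

In this section, we prove Theorem~\ref{T:A}~(ii) for quasi-compact stacks. We
begin with a standard observation, cf.\ \cite[\S6.9]{egaI_NE}.

\begin{lemma}\label{L:extend}
Let $j\colon X'\to X$ be a quasi-compact open immersion of quasi-compact
algebraic stacks, and assume that $X$ has the partial completeness property. If
$\sF$ is a quasi-coherent $\sO_X$-module, then every submodule
$\sF'\subseteq j^*\sF$ of finite type is the restriction of a submodule of $\sF$
of finite type.
\end{lemma}
\begin{proof}
The kernel of $\sF\to j_*(j^*\sF/\sF')$ is quasi-coherent and restricts to
$\sF'$. It is the directed union of its submodules of finite type. As $X'$ is
quasi-compact, one of these restricts to $\sF'$.
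\end{proof}

The next proposition is a variant of \cite[Thm.~6.3]{rydh16}. No purity is
required over the open substack $X'$. Instead, the subsheaf is assumed to descend
there.

\begin{proposition}\label{P:glue}
Let $p\colon U\to X$ be a smooth morphism from a scheme to an algebraic stack.
Suppose that $X$ is the union of an open substack $X'$ and the image of a chart
$T\to X$. Suppose also that there is an \'etale morphism $V\to U\times_X T$, with
$V$ affine, such that
\begin{enumerate}
\item $V\to T$ is surjective and $\sO(V)$ is a projective $\sO(T)$-module; and
\item $V\to U\times_X T$ is dense over every geometric point of $T$ that does not
lie over $X'$.
\end{enumerate}
Let $\sF$ be a quasi-coherent $\sO_X$-module. Let $\sG\subseteq p^*\sF$ and
$\sF'\subseteq\sF|_{X'}$ be submodules of finite type such that $\sG$ and
$p^*\sF'$ agree on $p^{-1}(X')$. Then there is a submodule $\sF_0\subseteq\sF$ of
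finite type with $\sF_0|_{X'}=\sF'$ and $\sG\subseteq p^*\sF_0$.
\end{proposition}
\begin{proof}
Let $S$ be an affine scheme, smooth over $T$. Put $V_S=V\times_T S$,
$U_S=U\times_X S$ and $S'=S\times_X X'$. By Lemma~\ref{L:serre}, there is a
smallest submodule $M_S\subseteq\sF(S)$ whose pull-back to $V_S$ contains the
pull-back of $\sG$. It is finitely generated and equal to
$M_T\otimes_{\sO(T)}\sO(S)$.

If $S=S'$, then $M_S=\sF'(S)$ because $V_S\to S$ is faithfully flat. For general
$S$, it follows that $M_S$ agrees with $\sF'$ over $S'$. Thus the pull-back of
$M_S$ contains that of $\sG$ both on $V_S$ and on $U\times_X S'$. By (ii), the
\'etale morphism
\[
V_S\amalg (U\times_X S')\longrightarrow U_S
\]
is dense over every geometric point of $S$. By Lemma~\ref{L:dense}, the pull-back
of $M_S$ to $U_S$ contains the pull-back of $\sG$. Hence $M_S$ is the smallest
submodule of $\sF(S)$ with this last property.

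This description of $M_S$ depends only on the morphism $S\to X$. Applying it to
affine schemes $S$ that are \'etale over $T\times_X T$, we see that the two
pull-backs of $M_T$ to $T\times_X T$ coincide. Therefore $M_T$ descends to a
submodule of finite type over the image of $T$ in $X$. This submodule agrees with
$\sF'$ where both are defined, and we let $\sF_0$ be the result of gluing them.
The inclusion $\sG\subseteq p^*\sF_0$ holds over $X'$ and over $T$, hence
everywhere.
\end{proof}

\begin{theorem}\label{T:qc}
A quasi-compact algebraic stack with quasi-compact diagonal has the partial
completeness property.
\end{theorem}
\begin{proof}
Let $p\colon U\to X$ be a surjective chart. The algebraic space $U\times_X U$ is
quasi-compact, so there is an \'etale surjection $V\to U\times_X U$ with $V$
affine. Apply Lemma~\ref{L:strat} to the morphism $V\to U$ given by the second
projection. We obtain \'etale morphisms $T_i\to U$ and
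\[
V_i\longrightarrow V\times_U T_i\longrightarrow U\times_X T_i,
\qquad i=1,\dots,n,
\]
where the second arrow is surjective. Let $X_i\subseteq X$ be the image of
$T_1\amalg\dots\amalg T_i$, so that $X_0=\emptyset$ and $X_n=X$. The open
subscheme $U_i=p^{-1}(X_i)$ of $U$ is quasi-compact because the diagonal of $X$
is quasi-compact. Being quasi-affine, $U_i$ has the partial completeness
property. Note that $U_i\times_{X_i}T_i=U\times_X T_i$. A geometric point of
$T_i$ that does not lie over $X_{i-1}$ is of the kind considered in
Lemma~\ref{L:strat}~(ii). Thus conditions (i) and (ii) of
Proposition~\ref{P:glue} hold for $U_i\to X_i$, the open substack $X_{i-1}$, the
chart $T_i$ and the scheme $V_i$.

We show by induction on $i$ that $X_i$ has the partial completeness property. Let
$\sF$ be a quasi-coherent sheaf on $X_i$ and let $\sG_0\subseteq p^*\sF$ be a
submodule of finite type on $U_i$. By induction and the quasi-compactness of
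$U_{i-1}$, there is a submodule $\sF'\subseteq\sF|_{X_{i-1}}$ of finite type with
$\sG_0|_{U_{i-1}}\subseteq p^*\sF'$. By Lemma~\ref{L:extend}, we can extend
$p^*\sF'$ to a submodule $\sG_1\subseteq p^*\sF$ of finite type on $U_i$. Then
$\sG=\sG_0+\sG_1$ restricts to $p^*\sF'$ on $U_{i-1}$.
Proposition~\ref{P:glue} gives a submodule $\sF_0\subseteq\sF$ of finite type
with $\sG_0\subseteq p^*\sF_0$. Since $p^*\sF$ is the union of the submodules
$\sG_0$ and $U_i\to X_i$ is faithfully flat, $\sF$ is the union of the submodules
$\sF_0$.
\end{proof}

\section{The sheaf of weighted multisections}\label{S:multi}

Let $U$ be an affine open subscheme of a scheme $X$ and let $\sI$ be the ideal of
the reduced complement. If the section $1\in\sI(U)$ belongs to a submodule of
$\sI$ of finite type, then $U\to X$ is quasi-compact. In this section, we
construct a sheaf that plays the part of $\sI$ for an arbitrary chart $U\to X$ of
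an arbitrary algebraic stack.

Fix the chart $U\to X$. Let $T=\Spec A$ be an affine scheme over $X$. For a
geometric point $t\colon\Spec K\to T$, let $U_t=U\times_X\Spec K$ and let $H(t)$
be the $K$-vector space with basis $\pi_0(U_t)$. We write $[u]\in H(t)$ for the
component that contains $u\in U_t(K)$.

\begin{definition}
A \emph{weighted multisection} over $T$ is a triple $m=(B,h,\sigma)$, where $B$
is a finite $A$-algebra, $h\in B$ is an element such that $B_h$ is \'etale over
$A$, and $\sigma\colon\Spec B_h\to U\times_X T$ is a $T$-morphism. Its
\emph{value} at $t\colon\Spec K\to T$ is
\[
m(t)=\sum_v h(v)\,[\sigma(v)]\in H(t),
\]
where $v$ runs over the finitely many $K$-points of $\Spec B_h$ above $t$. We
identify two weighted multisections if they have the same value at every
geometric point, and denote the resulting set by $\sQ_U(T)$.
\end{definition}

If $b\in B$, then $(B,bh,\sigma|_{\Spec B_{bh}})$ has the value
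$\sum_v b(v)h(v)[\sigma(v)]$. Taking the product of two algebras $B$ adds the
values. Hence $\sQ_U(T)$ is an $A$-module under pointwise operations.

Let $T'=\Spec A'\to T$ be a morphism over $X$. If $t'$ is a geometric point of
$T'$ with image $t$, then $H(t')=H(t)$, and the base change of $m$ to $T'$ has
the value $m(t)$ at $t'$. We thus have homomorphisms
\[
\varphi_{A'/A}\colon\sQ_U(T)\otimes_A A'\longrightarrow\sQ_U(T')
\]
that are compatible with composition.

\begin{lemma}\label{L:product}
Let $A'$ be an $A$-algebra of finite presentation. Let $(A\to K_s)_{s\in\Sigma}$
be a family of homomorphisms to fields and let $H_s$ be a $K_s$-vector space.
Then $(\prod_s H_s)\otimes_A A'\to\prod_s(H_s\otimes_A A')$ is injective.
\end{lemma}
\begin{proof}
Write $A'=A\otimes_{A_0}A_0'$ with $A_0$ noetherian and $A_0'$ of finite type
over $A_0$. By generic freeness \cite[6.9.2]{egaIV} and noetherian induction,
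$\Spec A_0$ has a finite partition into integral locally closed subschemes
$\Spec C$ such that $A_0'\otimes_{A_0}C$ is a free $C$-module. Splitting $\Sigma$
into finitely many parts, we may assume that all the maps $A_0\to K_s$ factor
through a single such $C$. If $J$ indexes a basis of $A_0'\otimes_{A_0}C$, then
the map in question is the injection
$\bigoplus_J\prod_s H_s\to\prod_s\bigoplus_J H_s$.
\end{proof}

\begin{theorem}\label{T:Q}
If $A\to A'$ is smooth, then $\varphi_{A'/A}$ is bijective. Consequently, the
modules $\sQ_U(T)$, for charts $T\to X$, define a quasi-coherent $\sO_X$-module
$\sQ_U$.
\end{theorem}
\begin{proof}
We write $\sQ(A)$ for $\sQ_U(\Spec A)$.

\emph{Step 1: injectivity.} Choose a set $\Sigma$ of geometric points of $T$ such
that $\sQ(A)\to\prod_{t\in\Sigma}H(t)$ is injective. By flatness and
Lemma~\ref{L:product}, the map
\[
\sQ(A)\otimes_A A'\longrightarrow\prod_{t\in\Sigma}\bigl(H(t)\otimes_A A'\bigr)
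\]
is injective. Let $\xi$ be in the kernel of $\varphi_{A'/A}$ and let
$t\colon\Spec K\to T$ be in $\Sigma$. The image of $\xi$ in
$H(t)\otimes_K(K\otimes_A A')$ vanishes at all $K$-points of $K\otimes_A A'$.
This $K$-algebra is reduced and of finite type, so the image is zero. Thus
$\xi=0$.

\emph{Step 2: $A'=C_g$ is \'etale over $A$, where $C$ is a finite $A$-algebra and
$g\in C$.} Let $m'=(B',h',\sigma')$ be a weighted multisection over $T'$. After
multiplication by a power of $g$, a finite set of generators of the
$C_g$-algebra $B'$ becomes integral over $C$. So there is a finite
$C$-subalgebra $B\subseteq B'$ with $B_g=B'$. Choose $N$ such that
$h=g^Nh'$ belongs to $gB$. Then $B_h=B'_{h'}$ is \'etale over $A$. Let $\sigma$
be the composite of $\sigma'$ and $U\times_X T'\to U\times_X T$. For every
$c\in C$ we have an element $m_c\in\sQ(A)$ with values
\[
m_c(t)=\sum_{v\text{ above }t}c(v)h(v)\,[\sigma(v)].
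\]
Let $e\in A'\otimes_A A'$ be the idempotent that equals $1$ on the diagonal and
$0$ elsewhere. Write $(1\otimes g^M)e=\sum_j a_j\otimes c_j$ with $a_j\in A'$ and
$c_j\in C$. Let $t'$ be a geometric point of $T'$ above $t$. For $v$ above $t$,
the sum $\sum_j a_j(t')c_j(v)$ is $g(t')^M$ if $v$ lies above $t'$ and is zero
otherwise. Hence
\[
\sum_j a_j(t')\,m_{c_j}(t)=g(t')^{M+N}m'(t').
\]
Since $g$ is a unit in $A'$, this shows that $m'$ is in the image of
$\varphi_{A'/A}$.

\emph{Step 3: $A'$ is \'etale over $A$.} Step 2 shows in particular that
$\sQ(A'_f)=\sQ(A')_f$ for every $A$-algebra $A'$ and every $f\in A'$. So the
bijectivity of $\varphi_{A'/A}$ is always a Zariski-local question on $T'$.
Locally on $T'$, an \'etale algebra is standard \'etale
\cite[\spref{00UE}]{stacks-project}, and then Step 2 applies.

\emph{Step 4: $A'=A[x]$.} Let $m=(B,h,\sigma)$ be a weighted multisection over
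$T\times\A^1$. Choose a monic equation for $h$ over $A[x]$, and let $d\geq 0$
bound the degrees in $x$ of its coefficients. We claim that for every geometric
point $t\colon\Spec K\to T$, the function $K\to H(t)$, $a\mapsto m(t,a)$, is a
polynomial of degree at most $d$.

The scheme $\Spec(B_h\otimes_A K)$ is \'etale over $\A^1_K$, hence a finite
disjoint union of smooth integral curves. The morphism $\sigma$ maps each of
these curves $Y$ into a single connected component of $U_t$. So it suffices to
prove the claim for the function
\[
\tau_Y(a)=\sum_{v\in Y(K),\ x(v)=a}h(v).
\]
Let $B_Y$ be the image of $B\otimes_A K$ in $\sO(Y)$. It is finite and
torsion-free over $K[x]$, hence free, and $(B_Y)_h=\sO(Y)$. The value of
$\Tr_{B_Y/K[x]}(h)\in K[x]$ at $a$ is the sum of the values of $h$ on the fiber
of $\Spec B_Y$ over $a$, counted with multiplicities. The points in $Y$ have
multiplicity one, and $h$ vanishes at the other points. Therefore
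$\tau_Y=\Tr_{B_Y/K[x]}(h)$. This trace is a sum of roots of the chosen monic
equation, specialized at $t$. Each root has a pole of order at most $d$ for any
extension of the valuation of $K(x)$ at infinity. So $\deg\tau_Y\leq d$ and the
claim follows.

Choose a faithfully flat \'etale $A$-algebra $A_1$ with elements
$a_0,\dots,a_d$ whose pairwise differences are units. It exists because the
scheme of $(d+1)$-tuples of distinct points of $\A^1$ is smooth and surjective
over $\Spec\Z$. Let $m_i\in\sQ(A_1)$ be the base change of $m$ along
$A[x]\to A_1$, $x\mapsto a_i$. By the claim and Lagrange interpolation, the image
of $m$ in $\sQ(A_1[x])$ is
\[
\sum_{i=0}^d m_i\prod_{j\neq i}\frac{x-a_j}{a_i-a_j},
\]
which lies in the image of $\varphi_{A_1[x]/A_1}$. By Step 3, the map
$\varphi_{A_1[x]/A_1}$ is the base change of $\varphi_{A[x]/A}$ along $A\to A_1$.
By faithful flatness, $m$ lies in the image of $\varphi_{A[x]/A}$.

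\emph{Step 5: the general case.} Locally on $T'$, a smooth $A$-algebra is \'etale
over a polynomial ring over $A$. The theorem follows from Steps 3 and 4.
\end{proof}

The diagonal $\Delta\colon U\to U\times_X U$ defines a canonical section
\[
\delta=(\sO(U),1,\Delta)\in\sQ_U(U).
\]

\begin{proposition}\label{P:detect}
If $\delta\in\sG(U)$ for a submodule $\sG\subseteq\sQ_U$ of finite type, then
$U\times_X T$ is quasi-compact for every chart $T\to X$.
\end{proposition}
\begin{proof}
Let $m_i=(B_i,h_i,\sigma_i)$, $i=1,\dots,r$, generate $\sG(T)$. The images of the
$\sigma_i$ are contained in a quasi-compact open subspace
$\Omega_T\subseteq U\times_X T$. We claim that $\Omega_T$ is dense over every
geometric point $t\colon\Spec K\to T$.

Let $u\in U_t(K)$. Choose an affine scheme $S$, \'etale over $U\times_X T$, with
a point $s\in S(K)$ above $u$. Then $S$ is smooth over both $U$ and $T$. The
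restriction of $\delta$ to $S$ lies in
$\sG(S)=\sG(T)\otimes_{\sO(T)}\sO(S)$, so it equals $\sum_i f_im_i$ for some
$f_i\in\sO(S)$. Evaluating at $s$ gives
\[
[u]=\sum_i f_i(s)\,m_i(t)\qquad\text{in }H(t).
\]
Thus the component $[u]$ occurs in some $m_i(t)$, and so it meets the image of
$\sigma_i$. This proves the claim.

We finish with the argument that shows that connected algebraic groups are
quasi-compact. Taking $T=U$ above, we also have a quasi-compact open subspace
$\Omega_U\subseteq U\times_X U$ that is dense in the geometric fibers of the
second projection. Form $\Omega_U\times_U\Omega_T$ using the first projections.
It is quasi-compact since $U$ is affine, and it is an open subspace of
$U\times_X U\times_X T$. It suffices to show that the projection onto the last two
factors,
\[
\Omega_U\times_U\Omega_T\longrightarrow U\times_X T,
\]
is surjective. A geometric point of $U\times_X T$ consists of points $u$ of $U$
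and $t$ of $T$ and an isomorphism between their images in $X$. This isomorphism
identifies $U_u$ with $U_t$. The fiber of the projection is the intersection of
the dense open subsets $(\Omega_U)_u$ and $(\Omega_T)_t$ of this non-empty space,
so it is non-empty.
\end{proof}

\section{Approximation by subsheaves of finite type}\label{S:approx}

We now pass from quasi-compact to moderate stacks and prove the main theorem. The
transfinite recursion is the one used for schemes in \cite[Thm.~9.4.7]{egaI}.

\begin{lemma}\label{L:cover}
Let $X$ be a moderate algebraic stack with quasi-compact diagonal and let
$X_0\subseteq X$ be a quasi-compact open substack. There is a covering
$(X_\alpha)_{\alpha<\gamma}$ of $X$ by quasi-compact open substacks, indexed by
an ordinal and beginning with $X_0$, such that the intersection of $X_\alpha$
with $X_{<\alpha}=\bigcup_{\beta<\alpha}X_\beta$ is quasi-compact for every
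$\alpha$.
\end{lemma}
\begin{proof}
In the countable case take $\gamma=\omega$ and use that the intersection of two
quasi-compact open substacks is quasi-compact. If $|X|$ is locally noetherian,
then every open subset of a quasi-compact open subset is quasi-compact, and any
well-ordered covering beginning with $X_0$ works.
\end{proof}

\begin{proposition}\label{P:extend-moderate}
Let $X$ and $X_0$ be as in Lemma~\ref{L:cover} and let $\sF$ be a quasi-coherent
$\sO_X$-module. Every submodule of $\sF|_{X_0}$ of finite type extends to a
submodule of $\sF$ of finite type.
\end{proposition}
\begin{proof}
We construct compatible extensions to the $X_{<\alpha}$ by recursion. Given an
extension to $X_{<\alpha}$, restrict it to $X_\alpha\cap X_{<\alpha}$, extend the
result to $X_\alpha$ using Theorem~\ref{T:qc} and Lemma~\ref{L:extend}, and glue.
At limit ordinals, glue the extensions already constructed.
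\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
(i) Let $U\to X$ be a chart. The sheaf $\sQ_U$ of Theorem~\ref{T:Q} is the
directed union of its submodules of finite type. As $U$ is affine, one of them
contains $\delta$. By Proposition~\ref{P:detect}, the space $U\times_X T$ is
quasi-compact for all charts $T$. Since $U$ was arbitrary, the diagonal of $X$ is
quasi-compact.

(ii) Let $\sF$ be quasi-coherent, let $T\to X$ be a chart with image $X_0$ and
let $m\in\sF(T)$. By Theorem~\ref{T:qc}, the section $m$ belongs to a submodule
of $\sF|_{X_0}$ of finite type. This submodule extends to $X$ by
Proposition~\ref{P:extend-moderate}.
\end{proof}

\section{Approximation by sheaves of finite presentation}\label{S:complete}

In this section, we prove Theorem~\ref{T:B}. We first show that affine
stabilizers are visible to quasi-coherent sheaves.

\begin{lemma}\label{L:faithful}
Let $X$ be an algebraic stack with quasi-compact diagonal and let
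$x\colon\Spec K\to X$ be a geometric point such that $\Aut(x)$ is affine. There
is a quasi-coherent $\sO_X$-module $\sF$ such that $\Aut(x)(K)$ acts faithfully
on $x^*\sF$.
\end{lemma}
\begin{proof}
Let $Z\subseteq X$ be the closure of $x$ with its reduced structure. A reduced
algebraic stack with quasi-compact inertia has a dense open substack that is a
gerbe \cite[\spref{06RC}]{stacks-project}. So there is a non-empty open substack
$Z^\circ\subseteq Z$ with a gerbe $\pi\colon Z^\circ\to M$ over an algebraic
space. The morphism $\pi$ is a universal homeomorphism
\cite[\spref{06R9}]{stacks-project}. Hence
$\Delta_M\circ\pi=(\pi\times\pi)\circ\Delta_{Z^\circ}$ is quasi-compact and $M$
is quasi-separated. It follows that $M$ has a dense open subscheme
\cite[\spref{06NH}]{stacks-project}, and after shrinking we may assume that $M$
is affine. Then $Z^\circ$ is quasi-compact and $j\colon Z^\circ\to X$ is a
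quasi-compact immersion.

As $x$ is dense in $Z$, it factors through $x^\circ\colon\Spec K\to Z^\circ$.
This morphism is affine, being the composite of the affine morphisms
\[
\Spec K\longrightarrow B\Aut(x)=Z^\circ\times_M\Spec K\longrightarrow Z^\circ.
\]
Let $\sF=j_*x^\circ_*\sO$. Then $j^*\sF=x^\circ_*\sO$, and by affine base change
$x^*\sF=\sO(Y)$ for the affine scheme $Y=\Spec K\times_{Z^\circ}\Spec K$. The
action of $g\in\Aut(x)(K)$ on $x^*\sF$ is induced by the automorphism of $Y$
given by composition with $g$. If $g\neq 1$, this automorphism moves the diagonal
$K$-point of $Y$, so it acts non-trivially on $\sO(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}~\textup{(i)}]
Completeness implies partial completeness, so the diagonal of $X$ is
quasi-compact by Theorem~\ref{T:A}~(i). The double diagonal is the unit section
$e\colon X\to I_X$ of the inertia stack. Since $I_X\to X$ is representable and
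locally of finite type, $e$ is a monomorphism locally of finite presentation. Let
$V\to I_X$ be a chart and put $E=V\times_{I_X}X$. We have to show that $E$ is
quasi-compact.

A geometric point $v$ of $V$ determines a geometric point $x_v$ of $X$ and an
automorphism $g_v$ of $x_v$. It lifts to $E$ if and only if $g_v=1$. Let $\sP$ be
a finitely presented $\sO_X$-module. Its pull-back $\sP_V$ to $V$ has a
tautological automorphism $\theta$. Let $C_\sP\subseteq V$ be the set of points
$v$ such that $g_v$ acts trivially on $x_v^*\sP$. It is the set where the fibers
of the finitely presented modules $\sP_V$ and $\operatorname{coker}(\theta-1)$
have the same dimension, so it is constructible.

Suppose that $g_v\neq 1$. By Lemma~\ref{L:faithful}, $g_v$ acts non-trivially on
$x_v^*\sF$ for some quasi-coherent $\sF$. Writing $\sF$ as a directed colimit of
finitely presented modules, we find $\sP$ with $v\notin C_\sP$. Thus the image of
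$E$ in $V$ is $\bigcap_\sP C_\sP$. In particular, it is compact in the
constructible topology.

Cover $E$ by \'etale morphisms $E_i\to E$ from affine schemes. Each $E_i\to V$ is
of finite presentation and so has constructible image. Hence finitely many of
these images cover the image of $E$. As $|E|\to|V|$ is injective, finitely many
$E_i$ cover $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}~\textup{(ii)}]
We use that quasi-compact and quasi-separated stacks have the completeness
property \cite[Cor.~B]{rydh23}. The first step is standard, cf.\
\cite[\S4]{rydh15}. Let $j\colon Y'\to Y$ be an open immersion of two such
stacks, let $\sF$ be quasi-coherent on $Y$, and let $\sP'\to j^*\sF$ be a
homomorphism with $\sP'$ finitely presented. We claim that it extends to a
homomorphism $\sP\to\sF$ with $\sP$ finitely presented. The sheaf
$\sH=\sF\times_{j_*j^*\sF}j_*\sP'$ restricts to $\sP'$. By completeness, there is
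a homomorphism $\sP_1\to\sH$, with $\sP_1$ finitely presented, that is surjective
over $Y'$. Its kernel $\sK$ is of finite type over $Y'$. By
Lemma~\ref{L:extend}, there is a submodule $\sK_0\subseteq\sK$ of finite type
that equals $\sK$ over $Y'$. We can take $\sP=\sP_1/\sK_0$.

Now let $\sF$ be quasi-coherent on $X$. By the claim and the recursion in the
proof of Proposition~\ref{P:extend-moderate}, a homomorphism from a finitely
presented module to $\sF$ over a quasi-compact open substack extends to such a
homomorphism over $X$. Hence there is a surjection
$\bigoplus_{i\in I}\sP_i\to\sF$ with all $\sP_i$ finitely presented. Consider the
pairs $(J,\sK)$, where $J\subseteq I$ is finite and $\sK$ is a submodule of
finite type of the kernel of $\bigoplus_{i\in J}\sP_i\to\sF$. They form a
directed set. By Theorem~\ref{T:A}~(ii), the colimit of the finitely presented
modules $(\bigoplus_{i\in J}\sP_i)/\sK$ is $\sF$.
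\end{proof}

\begin{example}\label{E:partial-not-complete}
Let $S=\Spec k[x_1,x_2,\dots]$ and let $G\to S$ be $S$ with a doubled origin. This
is an \'etale group scheme, a quotient of the constant group $\Z/2\Z$. It is
quasi-compact, but its unit section is not, since the complement of the origin is
not quasi-compact. Thus $BG$ is a quasi-compact stack with quasi-compact diagonal
and finite stabilizers that is not quasi-separated. It has the partial
completeness property by Theorem~\ref{T:A} and does not have the completeness
property by Theorem~\ref{T:B}.
\end{example}

\begin{example}\label{E:non-affine}
Let $G$ be the smooth group algebraic space $\Ga/\Z$ over $\mathbb{C}$. It is
quasi-compact and not quasi-separated, so $BG$ is not quasi-separated. A
representation of $G$ is a representation of $\Ga$ on which the Zariski-dense
subgroup $\Z$ acts trivially. Hence all representations of $G$ are trivial and
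$BG$ has the completeness property.
\end{example}

\section{Uncountable coverings}\label{S:uncountable}

The two examples in this section prove Theorem~\ref{T:C}. We let
$\N=\{1,2,\dots\}$.

\begin{example}\label{E:aleph1}
Let $I\supseteq\N$ be uncountable, let $A=k[x_i:i\in I]$ and let
$X=\bigcup_{i\in I}D(x_i)\subseteq\Spec A$. For $n\in\N$, let $\mathfrak m_n$ be
the maximal ideal of the point where $x_n=1$ and all other coordinates vanish.
This point lies in $D(x_i)$ only for $i=n$. Hence there is a non-zero
quasi-coherent ideal $\sI\subseteq\sO_X$ with
\[
\sI(D(x_n))=\mathfrak m_n^nA_{x_n}\quad(n\in\N),\qquad
\sI(D(x_i))=A_{x_i}\quad(i\notin\N).
\]

Let $\sG\subseteq\sI$ be of finite type. For each $n\in\N$, choose finitely many
polynomials that generate $G_n=\sG(D(x_n))$. Since $I$ is uncountable, there is
an $i\in I\smallsetminus\N$ such that $x_i$ occurs in none of the chosen
polynomials. Then multiplication by $x_i$ is injective on $A_{x_n}/G_n$ for
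all~$n$.

Let $f\in A$ be a polynomial that lies in $\sG(D(x_i))$. Restricting to
$D(x_ix_n)$, we find that $x_i^rf\in G_n$ for some $r$. Hence
$f\in G_n\subseteq\mathfrak m_n^nA_{x_n}$ for every $n\in\N$. If $x_n$ does not
occur in $f$, this says that $f$ has no terms of degree less than $n$. This holds
for all large $n$, so $f=0$. Thus $\sG$ vanishes on $D(x_i)$, and $\sG=0$ because
$X$ is integral.
\end{example}

\begin{remark}
For $|I|=\aleph_1$, the scheme $X$ is covered by $\aleph_1$ affine open subsets.
So the countability assumption in Theorems~\ref{T:A}~(ii) and~\ref{T:B}~(ii) is
optimal. If $|I|>\kappa$ for an infinite cardinal $\kappa$, the same argument
shows that $\sI$ has no non-zero submodule that is locally generated by $\kappa$
sections.
\end{remark}

\begin{example}\label{E:thickening}
Let $O=k[t]_{(t)}$ and let $\Lambda$ be the set of all functions
$\alpha\colon\N\to\N$. Put $C_{n,\alpha}=O/(t^{\alpha(n)})$ and
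\[
R_n=O\oplus\bigoplus_{\alpha\in\Lambda}C_{n,\alpha},\qquad
S_\alpha=k\oplus\bigoplus_{n\in\N}C_{n,\alpha}.
\]
These are the rings obtained by adjoining a unit to a direct sum of algebras,
over $O$ and over $k$ respectively. Let $V_n=\Spec R_n$ and
$W_\alpha=\Spec S_\alpha$. The one-point scheme
$z_{n,\alpha}=\Spec C_{n,\alpha}$ is open and closed in both $V_n$ and
$W_\alpha$. Moreover, $R_n[1/t]=k(t)$, so $\eta=\Spec k(t)$ is open in $V_n$. Glue
these schemes so that
\[
V_n\cap V_l=\eta\ \ (n\neq l),\qquad V_n\cap W_\alpha=z_{n,\alpha},\qquad
W_\alpha\cap W_\beta=\emptyset\ \ (\alpha\neq\beta).
\]
The result is a quasi-separated scheme $X$ in which each $W_\alpha$ is open and
closed.

\emph{The scheme $X$ does not have the partial completeness property.} Let
$\sI\subseteq\sO_X$ be the ideal with $\sI(V_n)=R_n$ and
$\sI(W_\alpha)=\bigoplus_n C_{n,\alpha}$. Suppose that $\sG\subseteq\sI$ is of
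finite type and non-zero at $\eta$. For each $n$, there is $\mu(n)\in\N$ with
$t^{\mu(n)}\in\sG(V_n)$. Let $\alpha=\mu+1$. Then $\sG$ is non-zero at
$z_{n,\alpha}$ for every $n$. This is impossible, since $\sG(W_\alpha)$ is a
finitely generated submodule of $\bigoplus_n C_{n,\alpha}$.

\emph{The scheme $X_\red$ has the partial completeness property.} It is given by
the same construction with every $C_{n,\alpha}$ replaced by $k=O/(t)$, and we
keep the notation. Let $\sF$ be quasi-coherent on $X_\red$. A section over
$W_\alpha$ generates a submodule that we can extend by zero. Let
$m\in\sF(V_n)$. For each $l\neq n$, choose $m_l\in t\sF(V_l)$ whose restriction
to $\eta$ is a power of $t$ times that of $m$. Then $m_l$ vanishes at all
$z_{l,\alpha}$. Let $m_\alpha\in\sF(W_\alpha)$ be equal to $m$ on $z_{n,\alpha}$
and to zero on its complement. The submodules generated by $m$ on $V_n$, by $m_l$
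on $V_l$, and by $m_\alpha$ on $W_\alpha$ agree on all intersections. They glue
to a submodule of $\sF$ of finite type that contains $m$.
\end{example}

Thus, beyond the moderate case, partial completeness depends on more than the
diagonal and the underlying topological space. We do not have a criterion for it
in that generality. Nor do we have one for the completeness property in the
presence of non-affine stabilizers.

\section{Applications}\label{S:applications}

We first spell out two special cases of Theorems~\ref{T:A} and~\ref{T:B}.

\begin{corollary}
For a moderate algebraic space, the partial completeness property, the
completeness property and quasi-separatedness are equivalent.
\end{corollary}

\begin{corollary}
Let $X$ be a locally noetherian algebraic stack. Every quasi-coherent sheaf on
$X$ is the union of its coherent subsheaves if and only if the diagonal of $X$ is
quasi-compact.
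\end{corollary}

Next, partial completeness descends along morphisms that need not be flat, pure
or of finite presentation, cf.\ \cite[Prop.~7.2 and 7.3]{rydh16}.

\begin{corollary}
Let $f\colon X'\to X$ be a quasi-compact surjective morphism of algebraic stacks
with $X$ moderate. If $X'$ has the partial completeness property, then so does
$X$.
\end{corollary}
\begin{proof}
By Theorem~\ref{T:A}~(i), the morphism
$\Delta_X\circ f=(f\times f)\circ\Delta_{X'}$ is quasi-compact. Since $f$ is
surjective, $\Delta_X$ is quasi-compact, and Theorem~\ref{T:A}~(ii) applies.
\end{proof}

Finally, two of the applications in \cite[\S8]{rydh16} now hold without
quasi-separatedness. The arguments are the ones given or cited there.

\begin{corollary}
Let $X$ be a moderate algebraic stack with quasi-compact diagonal. Every
quasi-compact open substack $X_0\subseteq X$ is the complement of a finitely
presented closed substack.
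\end{corollary}
\begin{proof}
Let $\sI$ be the ideal of the reduced complement of $X_0$. By
Proposition~\ref{P:extend-moderate}, there is an ideal $\sI_0\subseteq\sI$ of
finite type with $\sI_0|_{X_0}=\sO_{X_0}$. It defines the required closed
substack.
\end{proof}

\begin{corollary}[Zariski's main theorem]
Let $Y$ be a quasi-compact algebraic stack with quasi-compact diagonal. Every
representable, separated and quasi-finite morphism $f\colon X\to Y$ is a
quasi-compact open immersion followed by a finite morphism.
\end{corollary}
\begin{proof}
Let $\sA$ be the integral closure of $\sO_Y$ in $f_*\sO_X$. It is quasi-coherent
because integral closure commutes with smooth base change. By
Theorem~\ref{T:qc}, it is the directed union of its finite subalgebras
$\sA_\lambda$. Let $T\to Y$ be a surjective chart. By Zariski's main theorem for
schemes \cite[18.12.13]{egaIV} and its proof, $X\times_Y T\to\Spec\sA(T)$ is an
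open immersion. Its image is covered by finitely many open sets $D(a_i)$, with
$\sA(T)_{a_i}$ of finite type over $\sO(T)$. For large $\lambda$, we have
$a_i\in\sA_\lambda(T)$ and $\sA_\lambda(T)_{a_i}=\sA(T)_{a_i}$ for all $i$. Then
$X\to\Spec_Y\sA_\lambda$ is a quasi-compact open immersion.
\end{proof}

\end{document}
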